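\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cD}{\mathcal D}
\newcommand{\Neff}{N_{\rm eff}}

\title{Quantum limits of photon cycling in laser-cooled molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The slowing, trapping and imaging of molecules all depend on how fast a molecule can scatter photons. For $N_e$ excited and $N_g$ ground states, the maximum rate is generally taken to be the rate-equation value $\Gamma N_e/(N_e+N_g)$. Here we derive the limit that holds for every coherent drive. It is set by the entropy of the branching ratios, and it is approached as the number of spectator spin states grows. The familiar value is the true maximum if and only if spontaneous decay feeds all ground states equally. In every other case an explicit protocol exceeds it, by about 39\% for a typical monofluoride cycle with a shared repumping level. With $K$ spectator states, a weak vibrational leak $\epsilon$ lowers the optimal rate by an amount of order exactly $\epsilon^{K/(K+1)}$.
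\end{abstract}

\section{Introduction}

Direct laser cooling has become one of the two main routes to ultracold molecules, and it now serves experiments in precision measurement, chemistry and quantum information~\cite{Langen}. Diagonal Franck--Condon factors and rotational selection rules allow a molecule to scatter many thousands of photons~\cite{DiRosa,Stuhl}. The speed of this cycle sets the radiative force, the length of a slowing region and the duration of an image.

The standard estimate of this speed, quoted in the review by Langen, Valtolina, Wang and Ye~\cite{Langen}, is
\begin{equation}
R_{\rm rate}=\Gamma\,\frac{N_e}{N_e+N_g},\label{rule}
\end{equation}
where $\Gamma$ is the decay rate of the excited level. It comes from rate equations, in which strong light equalizes all populations~\cite{Tarbutt,Fitch}. It continues to serve as the maximum rate for diatomic and polyatomic species~\cite{Augenbraun,YbF}, and it shapes the design of experiments. In CaF, repumping a leak of a few percent through the main excited level changes Eq.~\eqref{rule} from $\Gamma/4$ to $\Gamma/7$~\cite{Williams}. Repumpers are therefore routed through a second excited state whenever a suitable one exists~\cite{Augenbraun,Heavy}.

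Work beyond rate equations has followed two lines. Optical Bloch equations have been solved and optimized for particular laser configurations, for molecules~\cite{Fitch} and for ions with detuned repumpers~\cite{Janik,Lindvall}. In control theory, the fact that a Hamiltonian cannot change the spectrum of a density matrix has been used to constrain the states and cycles that can be sustained against dissipation~\cite{Sauer,Malvetti}. A related entropy argument limits the efficiency of optical pumping~\cite{Rochester}. To our knowledge, the largest scattering rate of a multilevel molecule over all drives has not been determined.

In this article we study this optimal rate, $R^*$. Let the excited level decay with probabilities $b_v$ into ground levels with $N_v$ states. Our main result is
\begin{equation}
R^*\le R_S=\Gamma\,\frac{N_e}{N_e+\Neff},\qquad
\Neff=\prod_v\Big(\frac{N_v}{b_v}\Big)^{b_v}.\label{main}
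\end{equation}
We prove it in Sec.~\ref{sec:entropy}. In Sec.~\ref{sec:engineering} we show that $R^*=R_{\rm rate}$ holds exactly when the branching is \emph{statistical}, $b_v=N_v/N_g$, and we construct a faster cycle in all other cases. In Sec.~\ref{sec:spins} we turn to spins that take no part in the decay. We show that $R^*$ tends to $R_S$ as their dimension grows, so that no better bound can depend on the branching and degeneracy ratios alone. For every finite dimension we then find the exact exponent with which a weak leak slows the cycle.

\section{Entropy balance of optical cycles}\label{sec:entropy}

We first specify the molecules and drives under consideration. The upper limit then follows because a cycle that runs too fast raises the entropy of the molecule, and no Hamiltonian can lower it again.

\subsection{Driven molecules and spectator spins}

The molecule has one excited level with projector $P_e$, and finitely many ground levels with projectors $P_v$ and branching ratios $b_v>0$. The label $v$ specifies both vibration and angular momentum. We write $P_g=\sum_vP_v$ and $N_g=\sum_vN_v$, and we assume $N_v\ge N_e$, as is usual for rotationally closed transitions. With $\hbar=1$ and $\rho_e=P_e\rho P_e$, the optical Bloch equations read
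\begin{equation}
\dot\rho=-i[H(t),\rho]+\Gamma\cD(\rho),\qquad
\cD(\rho)=\Phi(\rho_e)-\tfrac12\{P_e,\rho\}.\label{obe}
\end{equation}
The completely positive, trace-preserving map $\Phi$ gives the ground state produced by a decay. It is rotationally invariant and creates no coherence between vibrational levels, so Schur's lemma gives
\begin{equation}
\Tr[P_v\Phi(\rho_e)]=b_v\Tr\rho_e,\qquad
\Phi(P_e)=\sum_v\frac{N_eb_v}{N_v}P_v.\label{iso}
\end{equation}

The dipole operator does not act on nuclear spins, nor on the electron spin in a $\Sigma$--$\Sigma$ transition. We call such spins \emph{spectators}. Each level is then the tensor product of a \emph{core} and a spectator space of dimension $K$, on which $\Phi$ acts as the identity. The case $K=1$ describes a molecule without spectators. The degeneracies $N_e$ and $N_v$ are proportional to $K$, so $R_{\rm rate}$ and $R_S$ do not depend on it.

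A \emph{drive} is any prescribed, piecewise continuous Hamiltonian $H(t)$, possibly interrupted by instantaneous unitary pulses at discrete times. It contains the hyperfine structure as well as all optical, microwave and magnetic fields. With $p=\Tr\rho_e$, we define
\[
R^*=\sup\ \limsup_{T\to\infty}\frac{\Gamma}{T}\int_0^Tp\,dt,
\]
where the supremum runs over all drives and initial states.

For upper bounds we may assume that $\rho$ has full rank. An admixture $\delta$ of the maximally mixed state at $t=0$ changes $p(t)$ by at most $\delta$, and $\delta$ can be sent to zero at the end. Full rank is preserved because the evolution without emission is invertible.

\subsection{Upper limit on the scattering rate}

We use one standard theorem. For positive operators $X$ and $Y$, the relative entropy $S(X\|Y)=\Tr X(\ln X-\ln Y)$ cannot increase when the same completely positive, trace-preserving map is applied to both~\cite{Lindblad}. Its use to bound the entropy gained in a channel follows Holevo~\cite{Holevo}.

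The entropy $S=-\Tr\rho\ln\rho$ is unaffected by $H(t)$ and by pulses, so
\[
\dot S/\Gamma=\Tr(P_e\rho\ln\rho)-\Tr[\Phi(\rho_e)\ln\rho].
\]
We evaluate the first trace in an eigenbasis of $\rho_e$ and apply Jensen's inequality to $x\ln x$. Monotonicity under $\Phi$ and Eq.~\eqref{iso} then give
\begin{align*}
\Tr(P_e\rho\ln\rho)&\ge\Tr\rho_e\ln\rho_e=S(\rho_e\|P_e)\ge S\big(\Phi(\rho_e)\|\Phi(P_e)\big)\\
&=\Tr[\Phi(\rho_e)\ln\Phi(\rho_e)]-p\sum_vb_v\ln\frac{N_eb_v}{N_v}.
\end{align*}
Let $p_v=\Tr P_v\rho$. Monotonicity under a measurement of the level gives $S(\Phi(\rho_e)\|\rho)\ge p\sum_vb_v\ln(b_vp/p_v)$. Combining these relations, we obtain
\begin{equation}
\frac{\dot S}{\Gamma}\ \ge\ p\sum_vb_v\ln\frac{p/N_e}{p_v/N_v}\ \ge\ p\ln\frac{p\,\Neff}{(1-p)N_e}.\label{balance}
\end{equation}
The last step is the inequality of the weighted means, $\prod_v(p_v/b_v)^{b_v}\le\sum_vp_v=1-p$.

The right-hand side of Eq.~\eqref{balance} is convex in $p$. It vanishes at $p_S=R_S/\Gamma$, where its slope is $1/(1-p_S)$. Hence $\Gamma(p-p_S)\le(1-p_S)\dot S$. Since $0\le S\le\ln(N_e+N_g)$, the mean number of photons emitted in any time $T$ obeys
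\begin{equation}
\Gamma\int_0^Tp\,dt\le R_ST+\ln(N_e+N_g).\label{finite}
\end{equation}
This proves Eq.~\eqref{main}. Because Eq.~\eqref{finite} holds for every realization of the drive, it also holds with classical laser noise.

The inequality of the means also shows that $\Neff\le N_g$, with equality only for statistical branching. The middle term of Eq.~\eqref{balance} explains the gap. Rate equations require the excited population per state to stay below that of \emph{every} ground level. The entropy balance only requires it to stay below their weighted geometric mean, so a weakly fed level may remain almost empty.

\section{State engineering for faster photon cycling}\label{sec:engineering}

We now construct drives that use this freedom. They all remix the molecule rapidly within chosen groups of states, and leave the transfer between groups to spontaneous decay. After describing the method, we apply it to repumping and compare it with two continuous lasers of finite intensity.

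\subsection{Selective remixing}\label{sec:remix}

Divide the Hilbert space into orthogonal \emph{sectors} with projectors $\Pi_h$. Let $D_h=\Tr\Pi_h$ and $E_h=\Tr P_e\Pi_h$, and assume $E_h>0$. Define
\[
A_{h'h}=\Tr[\Pi_{h'}\Phi(P_e\Pi_hP_e)],\qquad\text{so that}\qquad\sum_{h'}A_{h'h}=E_h .
\]
Consider the following classical equations for the populations per state, $\lambda_h$:
\begin{equation}
D_h\dot\lambda_h=\Gamma\Big(\sum_{h'}A_{hh'}\lambda_{h'}-E_h\lambda_h\Big),\qquad
\sum_hD_h\lambda_h=1,\qquad p=\sum_hE_h\lambda_h.\label{sector}
\end{equation}
\emph{If every stationary solution of Eq.~\eqref{sector} has $p\ge p_{\min}$, then $R^*\ge\Gamma p_{\min}$.}

To see this, we use the group averaging familiar from dynamical decoupling~\cite{Viola}. On each sector take the finite group generated by $-1$ and by the shift and clock matrices, and form the direct product of these groups. For any operator $X$, the group average of $U^\dagger XU$ is $\sum_h\Pi_h\Tr(\Pi_hX)/D_h$. Apply equally spaced pulses whose cumulative product runs periodically through the group, with $H=0$ in between.

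As the spacing tends to zero, the Lie--Trotter formula shows that the evolution in the frame of the pulses is generated by the average of $\Gamma U^\dagger\cD(U\rho U^\dagger)U$. The convergence is uniform in the initial state on any bounded time interval. Each $U$ commutes with $\Pi_h$. The adjoint of the averaged generator therefore maps $\Pi_h$ to the group average of $\Gamma\cD^\dagger(\Pi_h)$, which is
\[
\Gamma\Big(\sum_{h'}A_{hh'}\Pi_{h'}/D_{h'}-E_h\Pi_h/D_h\Big).
\]
In the same way $P_e$ averages to $\sum_hE_h\Pi_h/D_h$. Thus $\lambda_h=\Tr(\Pi_h\rho)/D_h$ and the period-averaged $p$ obey Eq.~\eqref{sector} in the limit.

Time averages of a finite Markov process converge to stationary distributions, uniformly in the initial condition. Given $\delta>0$, we can therefore fix a duration and then a pulse spacing for which the mean of $p$ exceeds $p_{\min}-\delta$ from every initial state. Repeating this sequence proves the claim.

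A second form of the rate will be useful. In a stationary solution, $\pi_h=E_h\lambda_h/p$ is a stationary distribution of the Markov chain that moves from $h$ to $h'$ with probability $A_{h'h}/E_h$ at each emission. Normalization gives
\begin{equation}
\frac1p=\sum_h\pi_h\frac{D_h}{E_h}.\label{wait}
\end{equation}

The simplest choice is a single sector, which gives $R^*\ge R_{\rm rate}$. Together with Eq.~\eqref{main}, this proves that $R^*=R_{\rm rate}$ for statistical branching.

\subsection{Repumping with dressed states}

Split the ground levels into two nonempty sets, $s$ and $w$, with projectors $P_s,P_w$ and dimensions $N_s,N_w$. Let $\epsilon$ be the total branching ratio into $w$, which need not be small. We show that
\begin{equation}
R^*\ \ge\ R_{\rm dr}=\frac{\Gamma N_e}{N_e+N_g-\Big(\sqrt{(1-\epsilon)N_w+\epsilon N_e}-\sqrt{\epsilon(N_s+N_e)}\Big)^2}.\label{dressed}
\end{equation}

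Put $\gamma=N_e/N_w$. Choose an isometry $W$ from the excited level into $w$ such that $\Tr[WW^\dagger\Phi(P_e)]=\gamma\epsilon N_e$. It exists because the right-hand side is the average of the left-hand side over all isometries, which form a connected set. If $w$ is a single level, every $W$ qualifies. Now dress the excited states with $V=\cos\theta\,P_e+\sin\theta\,W$, and use the two sectors
\[
\Pi_1=P_s+VV^\dagger,\qquad\Pi_2=1-\Pi_1 .
\]
Their dimensions are $D=N_s+N_e$ and $N_w$, and they satisfy
\[
P_e\Pi_1P_e=\cos^2\!\theta\,P_e,\qquad P_e\Pi_2P_e=\sin^2\!\theta\,P_e,\qquad
P_g\Pi_2P_g=P_w-\sin^2\!\theta\,WW^\dagger .
\]
An emission from either sector therefore ends in sector 2 with probability $\beta=\epsilon(1-\gamma\sin^2\theta)$, and $\pi=(1-\beta,\beta)$. With $z=\tan^2\theta$, Eq.~\eqref{wait} becomes
\begin{align*}
\frac{N_e}{p}&=\frac{D(1-\beta)}{\cos^2\theta}+\frac{N_w\beta}{\sin^2\theta}\\
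&=(1-\epsilon)D+\epsilon(N_w-N_e)+D(1-\epsilon+\epsilon\gamma)\,z+\frac{\epsilon N_w}{z}.
\end{align*}
The minimum lies at $z^2=\epsilon N_w/[D(1-\epsilon+\epsilon\gamma)]$, and inserting it gives Eq.~\eqref{dressed}.

The square in Eq.~\eqref{dressed} vanishes only for $\epsilon=N_w/N_g$. If any level has $b_v\ne N_v/N_g$, we may take that level as $w$ and obtain $R_{\rm dr}>R_{\rm rate}$. Hence \emph{Eq.~\eqref{rule} is the maximum scattering rate if and only if the branching is statistical.}

Table~\ref{tab} evaluates the bounds for the level structure of CaF and SrF in the limit of pure Hund's cases. The excited level has $J'=1/2$ and four states. The ground level $X^2\Sigma^+(N=1)$ has four states with $J=1/2$ and eight with $J=3/2$. For $B^2\Sigma^+$ the branching ratios are $|\langle\frac12\frac12;1\,0|J\,\frac12\rangle|^2=\frac13$ and $\frac23$. They are statistical, so $\Gamma/4$ is the exact maximum. For $A^2\Pi_{1/2}$ they are $|\langle\frac12\frac12;1\,{-1}|J\,{-\frac12}\rangle|^2=\frac23$ and $\frac13$, so this line can exceed $\Gamma/4$ even without vibrational branching. When $v=1$ is repumped through the same excited level, the dressed cycle exceeds $\Gamma/7$ by about 39\%.

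\begin{table}[tb]
\centering
\begin{tabular}{llccc}
\toprule
Cycle & Set $w$ & $R_{\rm rate}/\Gamma$ & $R_{\rm dr}/\Gamma$ & $R_S/\Gamma$\\
\midrule
$B$--$X$, no leak & $J=3/2$ & $1/4$ & $1/4$ & $1/4$\\
$A$--$X$, no leak & $J=3/2$ & $1/4$ & 0.264 & 0.296\\
$A$--$X$, with $v=1$ & $v=1$ & $1/7$ & 0.198 & 0.273\\
Three-level system & weak state & $1/3$ & 0.417 & 0.471\\
\bottomrule
\end{tabular}
\caption{Scattering rates from Eqs.~\eqref{rule}, \eqref{dressed} and \eqref{main}. The optimum lies between the last two columns, which are rounded down and up, respectively. The last two rows use an illustrative leak $\epsilon=0.025$.}
\label{tab}
\end{table}

\subsection{Continuous driving of three levels}

In the smallest example no pulses are needed. Take one excited state $\ket e$ and two ground states with $b_1=1-\epsilon$ and $b_2=\epsilon\le1/2$. Equation~\eqref{dressed} reduces to
\begin{equation}
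R_{\rm dr}=\frac{\Gamma}{3-(1-\sqrt{2\epsilon})^2}=\frac{\Gamma}{2-2\epsilon+2\sqrt{2\epsilon}}.\label{lambda}
\end{equation}
We show that two continuous lasers approach this rate, and that no time-independent Hamiltonian exceeds it.

The steady state for two lasers is well known~\cite{Janik}, and we rederive its rate in a convenient form. Let
\[
H=\sum_{j=1,2}\big[\delta_j\ket j\bra j+\Omega_j(\ket e\bra j+\ket j\bra e)\big].
\]
Denote the other ground state by $k$, and set $\Delta_j=\delta_j-\delta_k$ and $f_j=\delta_j-\Omega_k^2/\Delta_j$. Substitution shows that $i[H,X]-\frac\Gamma2\{P_e,X\}=-1$ is solved by the Hermitian matrix with
\begin{gather*}
X_{ee}=\frac3\Gamma,\qquad
X_{ej}=\frac1\Gamma\Big(\frac{f_j}{\Omega_j}-\frac{\Omega_j}{\Delta_j}\Big)+\frac{i}{2\Omega_j},\qquad
X_{12}=\frac{\Omega_2X_{e1}^*-\Omega_1X_{e2}}{\Delta_1},\\
\Gamma X_{jj}=2+\frac{f_j^2+\Gamma^2/4}{\Omega_j^2}+\frac{\Omega_j^2+2\Omega_k^2}{\Delta_j^2}.
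\end{gather*}
Since $\frac{d}{dt}\Tr X\rho=-1+\Gamma p\sum_jb_jX_{jj}$, the stationary rate is $R=1/\sum_jb_jX_{jj}$.

Choose $f_1=0$, $\Omega_2^2=z\Delta_1^2$ and $\Gamma\ll\Omega_1\ll\Delta_1$. Then $\Gamma/R\to2-2\epsilon+2z+\epsilon/z$, which gives Eq.~\eqref{lambda} at $z=\sqrt{\epsilon/2}$. The repumper is thus strong and far detuned, while the main laser follows the light-shifted resonance. Moderate fields come close to the limit. For $\epsilon=0.025$ and $(\Omega_1,\Omega_2,\delta_1,\delta_2)=(2,3,1,-8)\,\Gamma$, the formula gives $R\approx0.40\,\Gamma$.

Now let $H$ be any time-independent Hamiltonian. The long-time average of the state is stationary, and we may assume that it has $p>0$. Call its eigenvalues $\lambda_i$ and its eigenvectors $\ket i$, and let $B=\Phi(P_e)$. The diagonal of Eq.~\eqref{obe} in this basis reads
\[
p\bra iB\ket i=\lambda_i|\langle e|i\rangle|^2 .
\]
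No overlap $\langle e|i\rangle$ can vanish, since the left-hand side would then be at least $p\epsilon$. We may thus define $r_i=|\langle e|i\rangle|^{-2}$, ordered as $r_1\le r_2\le r_3$, and $\ket{w_i}=P_g\ket i/\langle e|i\rangle$. Let $\mu\le\mu+y$ be the eigenvalues of $\sum_i\ket{w_i}\bra{w_i}$ on the ground space. The condition $\sum_i\lambda_i=1$ gives
\begin{equation}
\frac1p=\sum_i\bra{w_i}B\ket{w_i}\ \ge\ \mu+\epsilon y=2-2\epsilon+(\mu-2)+\epsilon(y+2).\label{gram}
\end{equation}

The Gram matrix $\langle w_i|w_k\rangle=r_i\delta_{ik}-1$ has eigenvalues $0$, $\mu$ and $\mu+y$. With $\chi(x)=\prod_i(x-r_i)$, its characteristic polynomial is
\[
\psi(x)=x(x-\mu)(x-\mu-y)=\chi(x)+\chi'(x),
\]
so that $\chi=\psi-\psi'+\psi''-\psi'''$. Interlacing under a rank-one perturbation gives $r_1\le\mu\le r_2$, and therefore
\[
0\le\chi(\mu)=(\mu-2)(y+2)-2 .
\]
The last two terms of Eq.~\eqref{gram} thus add up to at least $2\sqrt{2\epsilon}$, which proves optimality.

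\section{Spectator spins as entropy buffers}\label{sec:spins}

Spectator spins cancel from Eq.~\eqref{rule}, but they matter for the optimal rate. A drive can use them to store the entropy of a rare decay and to release it gradually during the frequent ones. We first show that a large spectator space closes the gap to Eq.~\eqref{main}, and then determine what a space of fixed dimension can do.

\subsection{Reaching the entropy limit}

For any fixed core and any branching ratios,
\begin{equation}
\lim_{K\to\infty}R^*=R_S.\label{limit}
\end{equation}
Spectator states can always be left unused, so $R^*$ does not decrease with $K$, and it suffices to construct suitable spectator spaces. We arrange them in shells of exponentially growing dimension. This device is borrowed from models of heat baths in quantum thermodynamics~\cite{Horodecki}. The result is also similar in spirit to the characterization of catalytic state transitions by entropy~\cite{Wilming}, which we do not use.

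Fix positive integers $m$ and $\ell$, and let $\alpha=\ln(1+1/m)$. Shell $h=0,\dots,\ell$ contains $(m+1)^hm^{\ell-h}\propto e^{\alpha h}$ spectator states. Define
\[
\xi_v=\ln\frac{N_v}{b_v\Neff},\qquad s_v=\lceil\xi_v/\alpha\rceil,\qquad x_v=\alpha s_v,\qquad x=\max_v|x_v| .
\]
The definition of $\Neff$ gives $\sum_vb_v\xi_v=0$, and hence $0\le\sum_vb_vx_v<\alpha$. Let $Z_v$ be the set of shells $h$ for which $h+s_v$ lies outside $[0,\ell]$.

We assign the excited states of shell $h$ to sector $h$. The states of ground level $v$ in shell $h$ go to sector $h+s_v$, unless $h\in Z_v$, in which case they go to sector $h$. Since $\sum_vN_ve^{-x_v}\le\sum_vN_ve^{-\xi_v}=\Neff$, counting states gives
\begin{equation}
\frac{D_h}{E_h}\le1+\frac{\Neff}{N_e}+\sum_{v:\,h\in Z_v}\frac{N_v}{N_e}.\label{count}
\end{equation}

Decay preserves the shell. At each emission the sector label therefore moves by $s_v$ with probability $b_v$, except that moves out of $[0,\ell]$ are rejected. It remains to show that rejections are rare. Let $\pi$ be any stationary distribution of this walk, put $y_h=\alpha(h-\ell/2)$, and take $\alpha\ell>2x$. Stationarity of the mean of $y_h^2$ requires
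\[
\sum_vb_v\sum_{h\notin Z_v}\pi_h\,(2y_hx_v+x_v^2)=0 .
\]
The same sum over all $h$ is at most $\alpha^2\ell+x^2$. For $h\in Z_v$, the number $y_h$ has the sign of $x_v$ and $|y_h|>\alpha\ell/2-x$, so the bracket is at least $(\alpha\ell-2x)|x_v|$. It follows that
\[
\sum_vb_v|x_v|\,\pi(Z_v)\le\frac{\alpha^2\ell+x^2}{\alpha\ell-2x}.
\]
The right-hand side tends to zero if we let first $\ell\to\infty$ and then $m\to\infty$. Thus $\pi(Z_v)\to0$ whenever $\xi_v\ne0$, and $Z_v$ is empty when $\xi_v=0$. By Eqs.~\eqref{wait} and \eqref{count}, $1/p\le1+\Neff/N_e+o(1)$ for all stationary solutions. Together with Eq.~\eqref{main}, this proves Eq.~\eqref{limit}.

\subsection{The cost of a weak vibrational leak}

We now fix $K$ and let the leak become weak. Write $\Phi=(1-\epsilon)\Phi_0+\epsilon\Phi_w$, and correspondingly $\cD=(1-\epsilon)\cD_0+\epsilon\cD_w$. The main line $\Phi_0(X)=\sum_{q=0,\pm1}L_qXL_q^\dagger$ is a single dipole transition $J'\to J$ of the core, with $n_e=2J'+1\le n_0=2J+1$. The fixed map $\Phi_w$ describes decay into the remaining $N_w$ ground states. Set
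\[
n=n_e+n_0,\qquad p_*=n_e/n,\qquad\eta=\epsilon^{1/(K+1)} .
\]
Without the leak the optimal rate is $\Gamma p_*$. We prove that for all sufficiently small $\epsilon$,
\begin{equation}
c\,\epsilon^{K/(K+1)}\ \le\ p_*-\frac{R^*}{\Gamma}\ \le\ 2\Big(K+\frac{N_w}{n}\Big)\epsilon^{K/(K+1)},\label{exponent}
\end{equation}
where $c>0$ is independent of $\epsilon$.

In Eq.~\eqref{rule} the penalty remains finite as $\epsilon\to0$. The true penalty is of order $\sqrt\epsilon$ without spectators. It is of order $\epsilon^{4/5}$ for the $B$--$X$ line of CaF, whose core makes a $0\to1$ transition and whose two spins give $K=4$. For comparison, $R_S$ has a penalty of order $\epsilon\ln(1/\epsilon)$. We set $\Gamma=1$ in the proof.

\paragraph{A ladder of sectors.}
For $k=1,\dots,K$, let $Q_k$ project onto the $n$ states of the main line with spectator state $k$, and let $\mathcal E_k$ be their excited subspace. Put $Q_{K+1}=P_w$. For $k=2,\dots,K+1$, choose an $n_e$-dimensional space $\mathcal F_k$ of ground states within $Q_k$. Let $U$ rotate each $\mathcal E_k$ towards $\mathcal F_{k+1}$ by an angle whose squared sine is $u_k=\eta^{K+1-k}$. These $K$ rotations act on mutually orthogonal spaces. We use the sectors $\Pi_k=UQ_kU^\dagger$.

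Consider the boundary between the first $k$ sectors and the rest. Their sum $\Pi_1+\dots+\Pi_k$ is affected only by the $k$th rotation. It contains every main-line ground state with spectator label at most $k$, and it has no overlap with $\mathcal E_j$ for $j>k$. Population can therefore leave it only through the leak, at a rate of at most $\epsilon$. Sector $k+1$ has overlap $u_k$ with each state of $\mathcal E_k$, and so returns population at a rate of at least $(1-\epsilon)u_kn_e\lambda_{k+1}$.

For $\epsilon\le1/2$, any stationary solution thus has $n_e\lambda_{k+1}\le2\eta^k$. This also holds trivially for $k=0$. Using $n\sum_{k\le K}\lambda_k=1-N_w\lambda_{K+1}$, we find
\[
p\ge n_e\sum_{k=1}^K(1-u_k)\lambda_k\ge p_*-2\frac{N_w}{n}\eta^K-2K\eta^K ,
\]
which is the right-hand inequality of Eq.~\eqref{exponent}.

\paragraph{The entropy cost of nonuniform populations.}
For the converse, consider an arbitrary drive. Let $\lambda_1\ge\lambda_2\ge\dots$ now be the eigenvalues of $\rho(t)$, with eigenvectors $\ket i$. Put $A_{ij}=\sum_q|\bra iL_q\ket j|^2$ and $p_w=\Tr P_w\rho$. We measure the distance from an ideally saturated main line by
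\[
d=p_w+\sum_{ij}A_{ij}\big(\sqrt{\lambda_i}-\sqrt{\lambda_j}\big)^2
=\|P_w\sqrt\rho\|^2+\sum_q\big\|[L_q,\sqrt\rho]\big\|^2 ,
\]
where $\|\cdot\|$ is the Hilbert--Schmidt norm.

The entropy changes at the rate $\dot S=(1-\epsilon)\sigma_0+\epsilon\sigma_w$, where $\sigma_0=\sum_{ij}A_{ij}\lambda_j\ln(\lambda_j/\lambda_i)$, and $\sigma_w$ is the same expression formed with the jump operators of $\Phi_w$. We have
\[
\sum_{ij}A_{ij}\lambda_j=p,\qquad
\sum_{ij}A_{ij}\lambda_i=\Tr[\rho\,\Phi_0(P_e)]=\frac{n_e}{n_0}(1-p-p_w).
\]
The elementary inequality $a\ln(a/b)\ge2a-2\sqrt{ab}=a-b+(\sqrt a-\sqrt b)^2$ and $n_e\le n_0$ then give
\[
\sigma_0\ge\frac{n}{n_0}\,(p-p_*+p_*d),\qquad\sigma_w\ge-\Tr[\rho\,\Phi_w(P_e)]\ge-N_e .
\]
Let a bar denote the time average along a sequence $T\to\infty$ that realizes the upper limit of the rate and on which the average of $d$ converges. Since $S$ is bounded, $\dot S$ averages to zero. For $\epsilon\le1/2$ this gives
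\begin{equation}
p_*-\bar p\ \ge\ p_*\bar d-2N_e\epsilon .\label{cost}
\end{equation}
It remains to show that $\bar d$ is at least of order $\eta^K$.

\paragraph{Clustering of the spectrum.}
The operators $L_q$ and $L_q^\dagger$ generate all operators on the $n$-dimensional core of the main line. Indeed, $\sum_qL_q^\dagger L_q=P_e$, and for $J'>0$ the Clebsch--Gordan coefficients show that $L_1^\dagger L_1-L_{-1}^\dagger L_{-1}$ is a nonzero multiple of $J'_z$. By rotational symmetry $J'_x$ and $J'_y$ are generated too, and with them all operators on the excited core. The ranges of the $L_q$ span the ground core, which gives the rest.

Consequently, the quadratic form $\|P_wX\|^2+\sum_q\|[L_q,X]\|^2$ on Hermitian $X$ vanishes only for $X=(1_n\otimes Y)\oplus0$, with $Y$ acting on the spectators. In finite dimension the form is bounded below on the orthogonal complement of this kernel. There is hence a constant $C\ge1$, independent of $\epsilon$ and of the drive, such that
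\[
\big\|\sqrt\rho-(1_n\otimes Y)\oplus0\big\|^2\le Cd .
\]
Here $Y\ge0$ is the normalized partial trace of the main-line block of $\sqrt\rho$. Group the $Kn$ largest eigenvalues of $\rho$ into $K$ consecutive blocks of $n$. Weyl's inequality for ordered eigenvalues gives
\begin{equation}
\big|\sqrt{\lambda_i}-\sqrt{\lambda_j}\big|\le2\sqrt{Cd}\qquad\text{for $i,j$ in the same block.}\label{cluster}
\end{equation}

\paragraph{Returning the leaked population.}
The leak feeds small eigenvalues, and the population must climb back across at most $K$ gaps in the spectrum. To follow this for a time-dependent state, define
\[
\tau_k=\sum_{i>kn}\lambda_i,\qquad M=\min_{0\le k\le K}\,(\tau_k-\eta^k).
\]
Since $\tau_0=1$, we have $-1\le M\le0$. The tail $\tau_k$ is the minimum of $\Tr\Pi\rho$ over projectors of rank $N_e+N_g-kn$. In particular, $\tau_K\le p_w\le d$.

In the interaction picture of the drive, $\rho$ is a Lipschitz function of time, and so is the minimum $M$. At almost every time, $\dot M=\Tr[\Pi\,\cD(\rho)]$, where $k$ is a minimizing index and $\Pi$ projects onto the eigenvectors with $i>kn$. This holds because, for that fixed $\Pi$ and $k$, the function $\Tr\Pi\rho-\eta^k$ lies above $M$ and touches it at the time in question.

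Put $\kappa=1/(32nC)$ and assume $\eta\le1/(32n)$. We claim that almost everywhere
\begin{equation}
\dot M\ \ge\ \epsilon\Big(\frac p2-\eta\Big)-\frac{2\eta}{\kappa}\,d .\label{drift}
\end{equation}
There are three cases. In each of them $\tau_k\le\eta^k$, because $M\le0$.

(i) Suppose $k=0$. Then $\dot M=0$ and $d\ge\tau_K\ge\eta^K$. Hence $\epsilon\le\eta d$, and Eq.~\eqref{drift} holds.

(ii) Suppose $k\ge1$ and $d>\kappa\eta^{k-1}$. Dropping the positive term of $\cD$ gives $\dot M\ge-\tau_k\ge-\eta^k$. Since $\epsilon\le\eta^k\le\eta d/\kappa$, Eq.~\eqref{drift} holds again.

(iii) Suppose $k\ge1$ and $d\le\kappa\eta^{k-1}$. Minimality of $k$ gives $\tau_{k-1}-\tau_k\ge\eta^{k-1}-\eta^k\ge\eta^{k-1}/2$. The largest eigenvalue in block $k$ is thus at least $\eta^{k-1}/(2n)$, and Eq.~\eqref{cluster} yields
\[
\lambda_{kn}\ge\frac{\eta^{k-1}}{8n}.
\]
For $i\le kn<j$ we then have $\lambda_j\le\eta^k\le8n\eta\lambda_i\le\lambda_i/4$. This implies $\lambda_j\le32n\eta(\sqrt{\lambda_i}-\sqrt{\lambda_j})^2$, and the main line contributes
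\[
\Tr[\Pi\,\cD_0(\rho)]\ \ge\ -\sum_{i\le kn<j}A_{ij}\lambda_j\ \ge\ -32n\eta d\ \ge\ -\frac{\eta d}{\kappa}.
\]
The leading eigenvectors have little weight in the leaked states, since $\Tr[P_w(1-\Pi)]\le p_w/\lambda_{kn}\le8n\kappa<1/2$. The operator $\Phi_w(\rho_e)$ has trace $p$ and is supported on these states. The leak therefore contributes
\[
\Tr[\Pi\,\cD_w(\rho)]\ \ge\ \frac p2-\tau_k\ \ge\ \frac p2-\eta .
\]
Adding the two contributions with weights $1-\epsilon$ and $\epsilon$ proves Eq.~\eqref{drift}.

As $M$ is bounded, averaging Eq.~\eqref{drift} gives $\bar d\ge\frac\kappa2\eta^K(\bar p/2-\eta)$. Equation~\eqref{cost} then becomes
\[
p_*-\bar p\ \ge\ \eta^K\Big[\frac{\kappa p_*}{2}\Big(\frac{\bar p}{2}-\eta\Big)-2N_e\eta\Big].
\]
If $\bar p\ge p_*/2$, the bracket exceeds $c=\kappa p_*^2/16$ once $\eta$ is below a threshold that does not depend on the drive. If $\bar p<p_*/2$, the deficit exceeds $c$ outright. This completes the proof of Eq.~\eqref{exponent}.

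\section{Scientific outlook}

A ground level need not slow an optical cycle in proportion to its number of states. Its unavoidable cost depends on how often it is fed, and vanishes with its branching ratio. This is most relevant for species that lack a convenient second excited state, and for polyatomic molecules with many weak decay channels. For three levels, the gain requires only a change of laser intensities and detunings, so a single trapped ion or molecule with such a cycle could test it.

The upper bounds apply to every drive described by Eq.~\eqref{obe}. The multilevel protocols, however, assume unrestricted control that is fast compared with $\Gamma$, and we have not determined the laser power that a particular molecule would need. At finite $K$ the constant in Eq.~\eqref{exponent} remains open, as does the question of whether time-dependent drives can exceed Eq.~\eqref{lambda}. Schemes with several excited levels, optical cavities or feedback from detected photons offer further outlets for entropy and lie outside our model. Equation~\eqref{main} shows that some resource beyond coherent driving is required to cycle faster than $R_S$.

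\end{document}
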